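\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rr}{\mathbf{r}}
\allowdisplaybreaks

\begin{document}
\title{The Complexity of the Surplus Polygon Under Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a producer who price discriminates across market segments, each of which is masked with probability $\beta$. Fallah, Jordan, Makhdoumi and Malekian showed that, with $K$ consumer values, the attainable pairs of consumer and producer utilities form a convex polygon, the image of a polytope in $\R^{K^2}$. We determine how complex this polygon can be. First, we show that it is generated by explicit markets, and we express its support function as a convex program in $K$ variables. We then prove that, for every $\beta\in(0,1)$, its largest possible number of vertices is $K^{\Theta(K)}$: it lies between $K^{(1/3-o(1))K}$ and $K^{(1/2+o(1))K}$. Without privacy the number is three. As a consequence, linear programming descriptions of the polygon need $\Omega(K\log K)$ inequalities in the worst case.
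\end{abstract}

\section{Introduction}
Data about consumers lets a producer charge different prices to different groups, and privacy rules limit that data. To judge such a rule, one would like to know which divisions of surplus remain possible under it. Without a privacy constraint the answer is simple. \citet{BBM} show that the pairs of consumer and producer utilities attainable by segmenting a market form a triangle, however many values consumers may have.

\citet{FJMM} add a privacy mechanism to this model. With probability $\beta$, the producer is shown a uniformly random market in place of a segment's true market. For $K=2$ values, they find that the attainable set is again a triangle. For general $K$, their main theorem states that it is a convex polygon, obtained by projecting a polytope with $K^2$ variables and $O(K^2)$ constraints. This description leaves the shape of the polygon open. Counting subsets of the constraints bounds the number of vertices by $2^{O(K^2)}$, yet the description is also consistent with a short list of vertices in the spirit of the triangle. We therefore ask:
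\begin{quote}
\textit{Which markets generate the vertices of the surplus polygon, and how many vertices can there be?}
\end{quote}

First, we identify the generating markets. For each price, the markets in which that price is optimal are the mixtures of explicit \emph{layered markets}, built from a common list of at most $2K$ revenue levels. They extend the extremal markets of \citet{BBM} to the private setting, and they give a formula for the support function of the polygon with $K$ variables instead of $K^2$ (Theorem~\ref{thm:layers}).

Second, we determine the order of the worst-case number of vertices, denoted by $N_\beta(K)$. For every $\beta\in(0,1)$,
\begin{equation}\label{eq:main}
\tfrac13K\ln K-O(K\ln\ln K)\;\le\;\ln N_\beta(K)\;\le\;\tfrac12K\ln K+O(K),
\end{equation}
with absolute implied constants (Theorems~\ref{thm:upper} and~\ref{thm:lower}, and Corollary~\ref{cor:main}). We do not determine the leading constant between $1/3$ and $1/2$. The result has three implications.

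\emph{Insight 1:} No formula that lists polynomially many points, or even $2^{O(K)}$ points, can extend the triangle to the private setting. This holds for every positive privacy level, however small.

\emph{Insight 2:} The complexity is already present on the lower boundary of the polygon, which gives the least producer utility compatible with a given consumer utility. Without privacy, this boundary is a single horizontal edge.

\emph{Insight 3:} The $O(K^2)$ inequalities of \citet{FJMM} cannot be replaced by $O(K)$ inequalities in any number of auxiliary variables (Corollary~\ref{cor:xc}).

On the technical side, the upper bound cuts the dual feasible set into $2^{O(K)}$ cones, each with $O(K^2)$ facets in dimension at most $K+2$. The lower bound is harder because the model has few free parameters: once $\beta$ is fixed, the $K$ values determine all the incentive constraints. We spend $o(K)$ values on a menu of levels that all segments share. We then show that every three further values can encode one more choice from this menu.

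\subsection{Related work}
The closest paper is \citet{FJMM}, whose model and reduction to one segment per price we use. To our knowledge, no lower bound on the number of vertices that grows with $K$ was known in this model, and no upper bound better than $2^{O(K^2)}$.

Other variants of \citet{BBM} also depart from the triangle. \citet{CDHW} study an intermediary with noisy information about values. \citet{DLTZ} study a seller with a private random cost. They generalize extremal markets to that setting and represent the welfare region as a projection of a polytope of polynomial size. They observe that the region can have a complex shape, and they describe it algorithmically rather than through its extreme points. Different notions of privacy are studied by \citet{SY} and by \citet{KM}, who show that the triangle survives under their constraint.

Our lower bound borrows the idea of repeated folding from the cube of \citet{KleeMinty} and from later constructions of parametric linear programs and polytopes with large planar projections \citep{Murty,AZ,GHOT}. It is closest in spirit to the deformed products of polygons of \citet{AZ}. Those constructions choose their inequalities freely, whereas ours must come from a pricing problem. The upper bound uses the theorem of \citet{McMullen} and the Cartesian trees of \citet{Vuillemin}.

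Section~\ref{sec:model} recalls the model. Section~\ref{sec:layers} introduces layered markets, Section~\ref{sec:count} bounds the number of vertices, and Section~\ref{sec:concl} concludes. The Appendix contains the full proofs.

\section{Model}\label{sec:model}
We use the model of \citet{FJMM}. A producer with zero cost faces a continuum of consumers with values in $\{v_1,\dots,v_K\}$, where $0<v_1<\dots<v_K$ and $K\ge2$.

\paragraph{Markets and segmentations:} A \emph{market} is a probability vector $x$ over the values. We write $\X$ for the set of markets, $e_j$ for the market concentrated on $v_j$, and $y_k(x)=\sum_{j\ge k}x_j$. A \emph{segmentation} expresses the aggregated market $x^*$ as a finite mixture of markets.

\paragraph{Utility functions:} At price $v_p$, the consumer and producer utilities in market $x$ are the two coordinates of
\[
U(p,x)=\Big(\sum_{j\ge p}(v_j-v_p)x_j,\;v_p\,y_p(x)\Big).
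\]
We extend $U(p,\cdot)$ linearly to $\R^K_{\ge0}$.

\paragraph{Privacy mechanism:} Fix $\beta\in[0,1)$. For each segment, the producer sees the true market with probability $1-\beta$ and a uniform draw from $\X$ otherwise. The producer's prior is uniform on $\X$. After seeing $x$, the posterior mean is therefore $(1-\beta)x+\beta(1/K,\dots,1/K)$.

\paragraph{Optimal pricing rules:} The price $v_p$ is optimal exactly for the observations in
\begin{equation}\label{eq:Xp}
\X_p=\big\{x\in\X:\ v_py_p(x)+b_p\ge v_ky_k(x)+b_k\text{ for all }k\big\},\qquad b_k=\frac{\beta}{1-\beta}\cdot\frac{K+1-k}{K}\,v_k .
\end{equation}
Ties may be broken in any way, including at random.

\paragraph{Formulating our goal:} Let $\cS$ be the set of expected utility pairs generated by all segmentations and optimal pricing rules. By \citet[Proposition 4]{FJMM}, $\cS=\beta\bm c+(1-\beta)\cS'$, where $\bm c\in\R^2$ does not depend on the segmentation and
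\begin{equation}\label{eq:Sprime}
\cS'=\Big\{\sum_{p=1}^KU(p,u^p):\ u^p\in\operatorname{cone}(\X_p),\ \sum_{p=1}^Ku^p=x^*\Big\},
\end{equation}
with $\operatorname{cone}(\emptyset)=\{0\}$. Here $\bm c$ is the outcome under masking, and $u^p$ merges all unmasked segments priced at $v_p$. Their Theorem 2 shows that $\cS'$ is a convex polygon. Since $\cS$ and $\cS'$ have the same shape, we work with $\cS'$ and its support function
\[
H(w)=\max_{s\in\cS'}w\cdot s,\qquad w=(w_1,w_2)\in\R^2 .
\]
Let $N_\beta(K)$ be the largest number of vertices of $\cS$ over all choices of $K$ values and of $x^*$.

\section{The surplus polygon under privacy: layered markets}\label{sec:layers}
The \emph{level} of a market $x\in\X_p$ is $t=v_py_p(x)+b_p$. At level $t$, optimality of $v_p$ and monotonicity of demand cap $y_k(x)$ at
\[
Y_k(t)=\min\Big\{1,\ \min_{j\le k}\frac{t-b_j}{v_j}\Big\}.
\]
Set $Y_{K+1}=0$, and call $\Delta_l(t)=Y_l(t)-Y_{l+1}(t)$ the size of \emph{layer} $l$. Only a few levels matter. Define
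\[
s_1=\max\{v_1+b_1,\,b_1,\dots,b_K\},\qquad s_k=\max_{j<k}\frac{b_jv_k-b_kv_j}{v_k-v_j}\quad(k\ge2),
\]
and let
\[
T=\{s_k,\ v_k+b_k:\ 1\le k\le K\},\qquad T_p=T\cap[\max\{s_1,s_p\},\,v_p+b_p].
\]

\begin{definition}
Let $I_{p,l}=\{1,\dots,l\}$ for $l<p$ and $I_{p,l}=\{p,\dots,l\}$ for $l\ge p$. A \emph{layered market} for the price $v_p$ is a market $\sum_{l=1}^K\Delta_l(t)\,e_{\alpha(l)}$, where $t\in T_p$ and $\alpha(l)\in I_{p,l}$ for every $l$.
\end{definition}

In words, each layer is filled with consumers of a single value.

\begin{theorem}\label{thm:layers}
\begin{enumerate}
\item[(i)] The set $\X_p$ is the convex hull of the layered markets for $v_p$. Every point of $\cS'$ is attained with at most $K+2$ layered markets.
\item[(ii)] For every $w\in\R^2$, $H(w)$ is the minimum of $\varphi\cdot x^*$ over all $\varphi\in\R^K$ such that, for all $p$ and all $t\in T_p$,
\begin{equation}\label{eq:dual}
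\sum_{l<p}\Delta_l(t)\min_{j\le l}\varphi_j+\sum_{l\ge p}\Delta_l(t)\min_{p\le j\le l}(\varphi_j-w_1v_j)\;\ge\;(w_2-w_1)(t-b_p).
\end{equation}
\end{enumerate}
\end{theorem}

For $\beta=0$ we have $T_p=\{v_1,\dots,v_p\}$. Take a set of indices that contains $p$ and has least element $j$. Put $t=v_j$ and, for $l\ge j$, let $\alpha(l)$ be the largest index in the set that does not exceed $l$. The result is the extremal market of \citet{BBM} with that support.

\begin{example}
\textup{Let $(v_1,v_2,v_3)=(1,2,3)$ and $\beta=1/2$. Then $T_2=\{2,\frac{10}3\}$, with layer sizes $(\frac23,0,\frac13)$ and $(0,\frac29,\frac79)$. Hence $\X_2$ is the convex hull of $(\frac23,\frac13,0)$, $(\frac23,0,\frac13)$, $(0,1,0)$ and $(0,\frac29,\frac79)$. In the second market the price $2$ is optimal although no consumer has that value. This cannot happen without privacy.}
\end{example}

\section{The surplus polygon under privacy: the number of vertices}\label{sec:count}
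\subsection{How many vertices can there be?}
The constraints \eqref{eq:dual} become linear once we know where each minimum is attained. There are only exponentially many possibilities, which leads to the following bound.

\begin{theorem}\label{thm:upper}
For every $\beta\in[0,1)$, all values and every aggregated market, the polygon $\cS$ has at most $(512\,e\,K)^{(K+1)/2}$ vertices.
\end{theorem}

The proofs of Theorems~\ref{thm:layers} and~\ref{thm:upper} allow arbitrary real numbers $b_k$ in \eqref{eq:Xp}. Their conclusions about $\cS'$ therefore hold whenever the producer's posterior mean is a fixed mixture of the observed market and some reference market.

\subsection{Is the bound attained?}
Our main result shows that the order $K\log K$ in the exponent is correct.

\begin{theorem}\label{thm:lower}
Let $\beta\in(0,1)$. Let $m\ge M\ge2$, $J\ge1$ and $K\ge m+5+J(3M+1)$ be integers. There are $K$ values and an aggregated market with full support for which the lower boundary of $\cS$ has at least
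\[
\frac12\binom{m-1}{M-1}^{J}
\]
vertices.
\end{theorem}

\noindent\textbf{\textit{Proof sketch:}} We take the values close to $1,1/2,1/3,\dots$, so that the producer's prior is nearly indifferent among prices. About $m$ values create a concave function $C$ of the level, with kinks $\tau_1<\dots<\tau_{m+1}$. This function measures how many consumers of the second highest value fit into a segment. Most of the other values form $JM$ stages, each with one scarce value and two prices.

Consider directions that put a large negative weight on producer utility. In the dual problem, each stage receives an affine function from the previous stage and passes a new one to the next. The optimal levels for its two prices are found by drawing tangents to $C$ from two points on this affine function. A stage can select any piece of $C$ to the left of the piece selected by the previous stage. After $M$ stages, one extra value resets the selection to the right.

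Thus every sequence of $J$ decreasing runs of length $M$ is selected in some direction. For each such sequence we construct a segmentation and a dual certificate of its optimality. The certificates show that different sequences give different outcomes. $\square$

\begin{corollary}\label{cor:main}
The bounds \eqref{eq:main} hold for every $\beta\in(0,1)$. In particular, $N_\beta(K)=K^{\Theta(K)}$.
\end{corollary}

A standard counting argument \citep[see][]{Goemans} turns this into a lower bound on the size of any linear description.

\begin{corollary}\label{cor:xc}
For every $\beta\in(0,1)$ there are instances in which every polytope that has $\cS$ as an affine image has at least $(\frac13-o(1))K\log_2K$ facets.
\end{corollary}

These are worst-case statements about the exact polygon. The values in our instances depend on $\beta$, and the construction uses widely separated scales. The results do not prevent a polygon with few vertices from being a good approximation.

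\section{Conclusion}\label{sec:concl}
Masking market segments turns the surplus triangle into a polygon that can have $K^{\Theta(K)}$ vertices. Layered markets explain its structure, and the lower bound explains why an implicit description is needed in general. Two gaps remain. The constant in the exponent lies between $1/3$ and $1/2$, and the worst-case size of the smallest linear description lies between the orders $K\log K$ and $K^2$. It would also be useful to count the vertices for specific families, such as evenly spaced values.

\begin{thebibliography}{99}\small
\bibitem[Amenta and Ziegler(1999)]{AZ} N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. In \emph{Advances in Discrete and Computational Geometry}, Contemporary Mathematics 223, 57--90, 1999.
\bibitem[Bergemann et~al.(2015)]{BBM} D. Bergemann, B. Brooks and S. Morris. The limits of price discrimination. \emph{American Economic Review}, 105(3):921--957, 2015.
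\bibitem[Cummings et~al.(2020)]{CDHW} R. Cummings, N. R. Devanur, Z. Huang and X. Wang. Algorithmic price discrimination. In \emph{SODA}, 2020. arXiv:1912.05770.
\bibitem[Deng et~al.(2026)]{DLTZ} Y. Deng, Y. Li, W. Tang and H. Zhang. The limits of price discrimination with a Bayesian seller. arXiv:2607.12615, 2026.
\bibitem[Fallah et~al.(2024)]{FJMM} A. Fallah, M. I. Jordan, A. Makhdoumi and A. Malekian. The limits of price discrimination under privacy constraints. arXiv:2402.08223, version of June 2024.
\bibitem[G\"artner et~al.(2013)]{GHOT} B. G\"artner, C. Helbling, Y. Ota and T. Takahashi. Large shadows from sparse inequalities. arXiv:1308.2495, 2013.
\bibitem[Goemans(2015)]{Goemans} M. X. Goemans. Smallest compact formulation for the permutahedron. \emph{Mathematical Programming}, 153:5--11, 2015.
\bibitem[Klee and Minty(1972)]{KleeMinty} V. Klee and G. J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, 159--175, 1972.
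\bibitem[Kuwahara and Mikami(2026)]{KM} K. Kuwahara and S. Mikami. Privacy-preserving disclosure and welfare. arXiv:2611.32072, 2026.
\bibitem[McMullen(1970)]{McMullen} P. McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.
\bibitem[Murty(1980)]{Murty} K. G. Murty. Computational complexity of parametric linear programming. \emph{Mathematical Programming}, 19:213--219, 1980.
\bibitem[Strack and Yang(2024)]{SY} P. Strack and K. H. Yang. Privacy-preserving signals. \emph{Econometrica}, 92(6), 2024.
\bibitem[Vuillemin(1980)]{Vuillemin} J. Vuillemin. A unifying look at data structures. \emph{Communications of the ACM}, 23(4):229--239, 1980.
\end{thebibliography}

\appendix
\section{Deferred Proofs}
\subsection{Proof of Theorem~\ref{thm:layers}}
Let $\X_p(t)$ be the set of markets in $\X_p$ with level $t$. Thus $x\in\X_p(t)$ if and only if $y_k(x)\le(t-b_k)/v_k$ for all $k$, with equality for $k=p$.

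Take such an $x$. Since $1=y_1\ge\dots\ge y_K\ge0$, we have $t\ge s_1$ and $y_k\le Y_k(t)$ for all $k$. Equality at $p$ forces $Y_p(t)=(t-b_p)/v_p$. For $t\ge s_1$, this is equivalent to $s_p\le t\le v_p+b_p$. Hence $\X_p(t)$ is empty unless $t\in[\max\{s_1,s_p\},v_p+b_p]$. For $t$ in this interval, $1=Y_1(t)\ge\dots\ge Y_K(t)\ge0$, and we claim that
\begin{equation}\label{eq:mink}
\X_p(t)=\{x\in\X:\ y_k(x)\le Y_k(t)\ \forall k,\ \ y_p(x)=Y_p(t)\}=\sum_{l=1}^K\Delta_l(t)\operatorname{conv}\{e_j:j\in I_{p,l}\}.
\end{equation}
The first equality follows from the above. For the second, consider a point of the sum. It places layer $l$ on indices at most $l$, so $y_k\le\sum_{l\ge k}\Delta_l=Y_k$. It places exactly the layers $l\ge p$ on indices at least $p$, so $y_p=Y_p$.

Conversely, let $x$ be in the middle set, and define $j(q)=\max\{k:y_k(x)\ge q\}$ for $q\in(0,1]$. For uniform $q$, the index $j(q)$ has law $x$. If $q\in(Y_{l+1},Y_l]$, then $j(q)\le l$. If also $l\ge p$, then $q\le Y_p=y_p$, so $j(q)\ge p$. Thus $j(q)\in I_{p,l}$ on an interval of length $\Delta_l$, which proves \eqref{eq:mink}.

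Next, put $g_k(t)=\min_{j\le k}(t-b_j)/v_j$. For $k\ge2$, it equals $g_{k-1}(t)$ when $t\le s_k$ and $(t-b_k)/v_k$ when $t\ge s_k$. By induction its kinks lie in $\{s_2,\dots,s_k\}$. It is increasing and reaches $1$ at $\max_{j\le k}(v_j+b_j)$. Hence every $\Delta_l$ is affine between consecutive points of $T$. For fixed $\alpha$ and any $t$ in the interval above, the market $\sum_l\Delta_l(t)e_{\alpha(l)}$ is therefore a mixture of at most two layered markets. With \eqref{eq:mink}, this proves the first statement of (i). The second is Carath\'eodory's theorem for the cone in $\R^{K+2}$ generated by the vectors $(x,U(p,x))$, with $x$ layered for $v_p$.

By (i), $H(w)$ is the value of a finite linear program whose variables are the weights of the layered markets. It is feasible and bounded. By duality, $H(w)$ is the minimum of $\varphi\cdot x^*$ subject to $\varphi\cdot x\ge w\cdot U(p,x)$ for all $p$ and all layered markets $x$ for $v_p$. At level $t$,
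\[
w\cdot U(p,x)=w_1\sum_{j\ge p}v_jx_j+(w_2-w_1)(t-b_p).
\]
Minimizing $\varphi\cdot x-w\cdot U(p,x)$ over each $\alpha(l)$ separately gives \eqref{eq:dual}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
We use the following consequence of the upper bound theorem \citep{McMullen}: a polytope of dimension $d$ with at most $F$ facets has at most $2\binom{F}{\lfloor d/2\rfloor}$ vertices.

Let $\mathcal D\subset\R^{K+2}$ be the set of $(\varphi,w)$ that satisfy all the constraints \eqref{eq:dual}. Equivalently, $\varphi\cdot x\ge w\cdot U(p,x)$ for all $p$ and $x\in\X_p$. Adding a positive constant to every $\varphi_j$ preserves this property. By Theorem~\ref{thm:layers}, the epigraph of $H$ is therefore the image of $\mathcal D$ under the linear map $(\varphi,w)\mapsto(w,\varphi\cdot x^*)$.

Write $\psi_j=\varphi_j-w_1v_j$. The \emph{pattern} of $(\varphi,w)$ records three things:
\begin{enumerate}
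\item[(a)] the leftmost minimizer of $\psi$ on every interval $\{p,\dots,l\}$;
\item[(b)] the leftmost minimizer of $\varphi$ on every interval $\{1,\dots,l\}$;
\item[(c)] a closed quadrant that contains $w$.
\end{enumerate}
Item (a) is determined by the leftmost global minimizer $k$ and the corresponding data on $\{1,\dots,k-1\}$ and $\{k+1,\dots,K\}$. The number of possibilities is thus at most the Catalan number, which is at most $4^K$. Item (b) is determined by the set of its minimizers. So there are at most $4\cdot8^K$ patterns.

For each pattern, consider the points of $\mathcal D$ for which $w$ lies in the recorded quadrant and every recorded index is a minimizer, not necessarily the leftmost one. These sets cover $\mathcal D$. Each is a polyhedral cone. It is defined by at most $2K(K-1)$ comparisons, two sign constraints, and the at most $2K^2$ constraints \eqref{eq:dual}, which are now linear. This makes at most $4K^2$ inequalities.

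Each cone is also pointed. If it contains $\pm(\varphi,w)$, then $w=0$. Every $e_j$ lies in some $\X_p$, so $\pm\varphi_j\ge0$ and $\varphi=0$. A nonzero such cone is therefore generated by the vertices of a polytope of dimension at most $K+1$ with at most $4K^2$ facets. Altogether, the epigraph of $H$ is generated as a cone by at most
\[
8^{K+1}\binom{4K^2}{\lfloor(K+1)/2\rfloor}\le8^{K+1}(8eK)^{(K+1)/2}=(512\,e\,K)^{(K+1)/2}
\]
vectors. If $\cS'$ has an interior, this epigraph is a pointed cone with one extreme ray for each edge of $\cS'$, and the bound follows. Otherwise $\cS'$ has at most two vertices. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We index values by \emph{rank}, starting from the highest: $a_k=v_{K+1-k}$. In this proof all vectors are indexed by rank, and $e_k$ is the unit vector of rank $k$. We allow markets to have any total mass, since rescaling the aggregated market only rescales $\cS'$.

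Put $\mu=\beta/((1-\beta)K)$. For $u\in\R^K_{\ge0}$, let $D_k=u_1+\dots+u_k$ and $\gamma=D_K$. By \eqref{eq:Xp}, the price $a_p$ is optimal for $u$ if and only if $k=p$ attains
\[
P(u)=\max_k\,a_k(D_k+\mu k\gamma).
\]
We take $a_k=1/(k+\eta_k)$ with $\eta_1=0$ and all $\eta_k\ge0$. For a vector $u$ with $\gamma=(1-\tau)/\mu$, we then have $P(u)=1$ if and only if
\begin{equation}\label{eq:caps}
D_k\le k\tau+\eta_k\quad\text{for all }k,\text{ with equality for some }k.
\end{equation}
In that case the equalities identify the optimal prices. The parameter $\tau$ is a reparametrization of the level.

\paragraph{Step 1: The values.} Set
\[
\tau_r=(1-\beta)\,4^{r-m-1}\quad(1\le r\le m+1),\qquad\delta=\tau_1/100,\qquad k_0=m+3,\qquad n=JM.
\]
There are \emph{stages} $i=1,\dots,n$, grouped into $J$ consecutive blocks of length $M$. The first stage of each block is an \emph{opener}. Define $\delta_1,\dots,\delta_n>0$ by $\max_i\delta_i=\delta$ and, for $i>1$,
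\[
\delta_i=4^m\delta_{i-1}\ \text{ if $i$ is an opener},\qquad\delta_i=\tfrac4{13}\delta_{i-1}\ \text{ otherwise}.
\]
The ranks after rank $1$ are assigned in the following order.
\begin{itemize}
\item Ranks $2,\dots,k_0$ have $\eta_{k_0-r}=\delta+\tau_1+\dots+\tau_r$ for $0\le r\le m+1$.
\item Rank $k_0+1$ is a \emph{leaf}. We regard it as stage $0$.
\item Each stage $i\ge1$ has a \emph{pivot} $k_i$ with $\eta_{k_i}=4\delta_i$, followed by two leaves $k_i+1$ and $k_i+2$. If $i$ is an opener, its pivot is preceded by a \emph{spacer} with $\eta=7\delta_i$.
\item All remaining ranks have $\eta_k=1/\mu$. The last leaf has rank $m+4+J(3M+1)$, so rank $K$ is among them.
\end{itemize}
For now every leaf has $\eta_p=0$. We perturb the leaves in Step 4. Since $\eta_k-\eta_{k+1}<1$ for all $k$, the $a_k$ are strictly decreasing.

Let $\ell_r(\tau)=(k_0-r)\tau+\eta_{k_0-r}$ and $C=\min_{0\le r\le m+1}\ell_r$. Then
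\begin{equation}\label{eq:lines}
\ell_r(\tau)-\ell_{r-1}(\tau)=\tau_r-\tau .
\end{equation}
Hence $C=\ell_0$ on $(-\infty,\tau_1]$, and $C=\ell_r$ on $[\tau_r,\tau_{r+1}]$ for $1\le r\le m$.

The \emph{spine} consists of ranks $2$ and $k_0$, the spacers and the pivots. Set $c_1(\tau)=\tau$ and $c_2=C$, and set $c_s(\tau)=s\tau+\eta_s$ for the other spine ranks. For a spine rank $s$, let $s^-$ be the previous spine rank, with $2^-=1$, and put $n_s=c_s-c_{s^-}$. In particular,
\begin{equation}\label{eq:pivot}
n_{k_i}(\tau)=d_i(\tau-3\delta_i)\qquad(i\ge1),
\end{equation}
where $d_i=1$ for openers and $d_i=3$ otherwise. The spacer $s$ of stage $i$ has $n_s(\tau)=2\tau+7\delta_1-\delta$ if $i=1$, and $n_s(\tau)=3\tau+7\delta_i-4\delta_{i-1}$ otherwise.

The \emph{parent} of a leaf $p$ in stage $i\ge0$ is $s=k_i$. Put
\[
n_p(\tau)=p\tau-c_s(\tau)=(p-s)(\tau-\zeta_p),\qquad\zeta_{k_0+1}=\delta,\quad\zeta_{k_i+1}=4\delta_i,\quad\zeta_{k_i+2}=2\delta_i .
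\]
The \emph{standard segment} $z^p(\tau)$ has mass $\tau$ at rank $1$, mass $n_s(\tau)$ at each spine rank $s<p$, mass $n_p(\tau)$ at rank $p$, and mass $(1-\tau)/\mu-p\tau$ at rank $K$. Its total mass is $(1-\tau)/\mu$.

\begin{lemma}\label{lem:std}
Let $\tau\in[\tau_1/2,\tau_{m+1}]$. Suppose that the leaves are given sufficiently small values of $\eta\ge0$. Then $u=z^p(\tau)+\eta_p(e_p-e_K)$ is nonnegative, $P(u)=1$, and both $a_1$ and $a_p$ are optimal for $u$.
\end{lemma}
\begin{proof}
All $n_s(\tau)$ and $n_p(\tau)$ are nonnegative because $\tau\ge50\delta$. Since $\tau\le1-\beta$, we have $(1-\tau)/\mu\ge K\tau$, so the mass at rank $K$ is positive.

It remains to check \eqref{eq:caps}. Equality holds at $1$, at $p$, and at the spine ranks between $k_0$ and $p$. For $2\le k<k_0$, we have $D_k=C(\tau)\le\ell_{k_0-k}(\tau)$. For a leaf $k<p$ with parent $s$, we have $D_k=s\tau+\eta_s\le k\tau$. For $p<k<K$, we have $D_k=p\tau+\eta_p\le k\tau$. Finally, $D_K\le1/\mu=\eta_K$.
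\end{proof}

\paragraph{Step 2: The aggregated market.} An \emph{itinerary} is a sequence $\rr=(r_1,\dots,r_n)$ in $\{1,\dots,m\}$ that equals $m$ at every opener and is strictly decreasing within each block. There are $N=\binom{m-1}{M-1}^J$ itineraries. As $M\ge2$, every block ends below $m$.

Let $Z=16/(\mu\tau_1)$. Fix $\chi\in(0,1/2]$ with $Z\chi\le\min_i\delta_i$, and let
\[
G(\tau)=\frac{(k_0-1)\tau+\delta}{\tau-\delta}=k_0-1+\frac{k_0\delta}{\tau-\delta}.
\]
Define the aggregated market $x$ as follows:
\begin{itemize}
\item $x_p=(p-k_i)\chi^i$ for a leaf $p$ of stage $i\ge0$;
\item $x_{k_i}=d_i\chi^i(2-\delta_i)$ for $i\ge1$, and $x_2=G(\tau_1/2)$;
\item $x_k=Z$ at rank $k_0$, at the spacers and at rank $K$;
\item $x_k=0$ at the other ranks $k\ge2$, and $x_1=Z+\sum_{k\ge2}x_k$.
\end{itemize}

\begin{lemma}\label{lem:primal}
For every itinerary $\rr$ there are weights $P_p>0$ and levels $\hat\tau_p$, indexed by the leaves, such that
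\[
\hat\tau_{k_0+1}\in[\tau_1/2,\tau_1],\qquad\hat\tau_{k_i+1}=\tau_{r_i+1},\qquad\hat\tau_{k_i+2}\in[\tau_{r_i},\tau_{r_i+1}]\qquad(1\le i\le n).
\]
The vector $\sum_pP_pz^p(\hat\tau_p)$ has total mass at most $Z$, and it agrees with $x$ at rank $2$, at the pivots and at the leaves.
\end{lemma}
\begin{proof}
For a leaf $p$ of stage $i$ we set $P_p=\chi^i/(\hat\tau_p-\zeta_p)$. This uses exactly $x_p$ at rank $p$, and no other standard segment contains that rank. For any levels in the stated ranges, $P_p\le4\chi^i/\tau_1$. A standard segment has mass at most $1/\mu$. So the stages after $i$ have total mass at most $Z\chi^{i+1}\le\chi^i\min_j\delta_j$, and all stages together have mass at most $Z$.

We choose the levels for $i=n,\dots,1$ in turn. Earlier stages do not use rank $k_i$, and later stages use some mass $R\in[0,\chi^i\delta_i]$ of it. Write $r=r_i$. By \eqref{eq:pivot}, stage $i$ itself uses
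\[
d_i\chi^i\big(2-\delta_i\Gamma(\hat\tau_{k_i+2})\big),\qquad\text{where}\quad\Gamma(\tau)=\frac1{\tau-2\delta_i}-\frac1{\tau_{r+1}-4\delta_i}.
\]
We therefore need $\Gamma(\hat\tau_{k_i+2})=1+R/(d_i\chi^i\delta_i)$, a number in $[1,2]$. We have $\Gamma(\tau_{r+1})<0$. Also $\Gamma(\tau_r)\ge1/\tau_r-1/(3\tau_r)>2$, since $\tau_r<1/4$. So a solution exists in $[\tau_r,\tau_{r+1}]$.

Finally, stage $0$ uses mass $G(\hat\tau_{k_0+1})$ of rank $2$, and the other stages use at most $\delta$. Since $G(\tau_1/2)-G(\tau_1)\ge\delta$, a level in $[\tau_1/2,\tau_1]$ makes the total equal to $x_2$.
\end{proof}

\paragraph{Step 3: The dual certificates.} We first define numbers that do not depend on the itinerary. On the spine, let
\[
\bar\omega_2=\bar\omega_{k_0}=a_{k_0},\qquad\bar\omega_s=a_s\ \text{ for spacers},\qquad\bar\omega_{k_i}=a_{k_i+1}\ \text{ for pivots}.
\]
These numbers are positive, and they are strictly decreasing from rank $k_0$ on. For $i\ge0$, let $\bar V_i=\sum_{s\le k_i}\bar\omega_sn_s$, where the sum is over the spine. The function $C$ cancels in this sum, so $\bar V_i$ is affine. Summation by parts writes $\bar V_i$ as a positive combination of the functions $c_s(\tau)-\tau=(s-1)\tau+\eta_s$ with $s\ge k_0$. Hence its slope $\bar V_i'$ and its intercept are positive.

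Let $\rho\ge0$ be a parameter. Put $\rho_0=0$, and $\rho_i=\rho$ for $i\ge1$. For a leaf $p$ of stage $i$, define $f_p$ and $\bar\omega_p$ by the identity
\begin{equation}\label{eq:flat}
\bar V_i(\tau)+\rho_i+\bar\omega_pn_p(\tau)=f_p(1-\tau)\quad\text{for all }\tau .
\end{equation}
Explicitly,
\[
f_p=\frac{\bar V_i(\zeta_p)+\rho_i}{1-\zeta_p}>0,\qquad\bar\omega_p=-\frac{\bar V_i'+f_p}{p-k_i}<0 .
\]
For $i\ge1$ we have $\zeta_{k_i+1}>\zeta_{k_i+2}$. Hence $f_{k_i+1}>f_{k_i+2}$, and $\bar\omega_{k_i+1}<\bar\omega_{k_i+2}$.

\begin{lemma}\label{lem:dual}
For all sufficiently small $\rho>0$, every itinerary $\rr$ has a number $\theta\in(0,1)$ and numbers $\omega_k$, indexed by the spine and the leaves, with the following properties.
\begin{enumerate}
\item[(a)] The $\omega_s$ are positive and decreasing along the spine. The $\omega_p$ are negative on the leaves, and $\omega_{k_i+1}<\omega_{k_i+2}$ for $i\ge1$.
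\item[(b)] We have $\omega_k\le\theta a_k$, with equality at $k_0$ and at the spacers.
\item[(c)] For every leaf $p$, the function
\[
F_p(\tau)=\sum_{\text{spine }s<p}\omega_sn_s(\tau)+\omega_pn_p(\tau)-f_p(1-\tau)
\]
is nonpositive on $\R$. Moreover, $F_{k_0+1}$ vanishes on $[\tau_1/2,\tau_1]$. For $i\ge1$, $F_{k_i+2}$ vanishes on $[\tau_{r_i},\tau_{r_i+1}]$, and $F_{k_i+1}$ vanishes at $\tau_{r_i+1}$ and nowhere else.
\end{enumerate}
\end{lemma}
\begin{proof}
For an opener $i$ with spacer $s$, put $q_i=(a_s/a_{k_0})\,n_s(3\delta_i)$. Then $|q_i|\le16\delta$.

\emph{A backward recursion.} Set $\kappa_n=\tau_1$. For $i=n,\dots,2$, define $\kappa_{i-1}$ by
\begin{align}
\tfrac{14}{13}\,\kappa_{i-1}&=\sum_{r_i<r\le r_{i-1}}(\tau_r-3\delta_i)-\kappa_i&&\text{if $i$ is not an opener},\label{eq:down}\\
(3\cdot4^m-2)\,\kappa_{i-1}&=\sum_{r_{i-1}<r\le m}(\tau_r-3\delta_i)+\kappa_i-q_i&&\text{if $i$ is an opener}.\label{eq:up}
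\end{align}
We claim that
\begin{equation}\label{eq:inv}
0<\kappa_i\le\tau_{r_i+1}/3\quad\text{for all }i .
\end{equation}
This holds for $i=n$. Assume it for $i$, and note that $\tau_1+\dots+\tau_r<\tau_{r+1}/3$. The right side of \eqref{eq:down} is at least $\frac23\tau_{r_i+1}-3\delta>0$ and at most $\tau_{r_{i-1}+1}/3$. The right side of \eqref{eq:up} is at least $\tau_1-19\delta>0$, because the sum is nonempty. It is at most $\frac23\tau_{m+1}+16\delta\le4^m\tau_1$, which gives $\kappa_{i-1}\le\tau_1/2$. In both cases \eqref{eq:inv} holds for $i-1$. Finally, let
\begin{equation}\label{eq:xi}
\xi=\sum_{1\le r\le m}(\tau_r-3\delta_1)+\kappa_1-q_1>0 .
\end{equation}

Define the affine functions
\[
\Lambda_0=\ell_0,\qquad\Lambda_i(\tau)=\ell_{r_i}(\tau)+\kappa_i(\tau/\delta_i-2)\quad(i\ge1).
\]
The quantity $3\delta_i/\delta_{i-1}-2$ equals $3\cdot4^m-2$ for openers $i>1$, and $-14/13$ for the other stages $i>1$. By \eqref{eq:lines}, equations \eqref{eq:down}, \eqref{eq:up} and \eqref{eq:xi} thus say exactly that the affine function
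\[
\Lambda_i-\Lambda_{i-1}-\mathbf 1[i\text{ is an opener}]\,\frac{a_s}{a_{k_0}}\,n_s-\mathbf 1[i=1]\,\xi
\]
vanishes at $3\delta_i$, where $s$ is the spacer of stage $i$. By \eqref{eq:pivot}, this function equals $-\pi_{k_i}n_{k_i}$ for some number $\pi_{k_i}$.

\emph{Tangent lines.} Let $\nu_i=2\kappa_i/(\tau_{r_i+1}-4\delta_i)$, which lies in $(0,1)$ by \eqref{eq:inv}. Assign a line $L_p$ to each leaf:
\[
L_{k_0+1}=\ell_0,\qquad L_{k_i+1}=(1-\nu_i)\ell_{r_i}+\nu_i\ell_{r_i+1},\qquad L_{k_i+2}=\ell_{r_i}\qquad(i\ge1).
\]
For each leaf $p$ of stage $i$, the lines $L_p$ and $\Lambda_i$ agree at $\zeta_p$. For $p=k_i+1$ with $i\ge1$, both equal $\ell_{r_i}(4\delta_i)+2\kappa_i$ there, by \eqref{eq:lines}. The other cases are immediate. Hence $\Lambda_i-L_p=\pi_pn_p$ for some number $\pi_p$. Neither $\xi$ nor any $\pi_k$ depends on $\rho$.

\emph{The certificate.} Put $g=\rho/\xi$ and $\theta=1-g/a_{k_0}$. Define
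\[
\omega_2=a_{k_0},\qquad\omega_s=\theta a_s\ \text{ at $k_0$ and the spacers},\qquad\omega_k=\bar\omega_k+g\pi_k\ \text{ at pivots and leaves}.
\]
We have $\omega_2-\omega_{k_0}=g>0$, and the equalities in (b) hold by definition. All the other inequalities in (a) and (b) are strict in the limit $\rho=0$. There are finitely many itineraries, so (a) and (b) hold for all of them when $\rho$ is small.

Next, we show that
\[
\sum_{\text{spine }s\le k_i}\omega_sn_s=\bar V_i+\rho_i+g\,(C-\Lambda_i)\qquad(0\le i\le n).
\]
For $i=0$ this follows from $\omega_{k_0}=\bar\omega_{k_0}-g$ and $n_{k_0}=\ell_0-C$. The inductive step is the definition of $\pi_{k_i}$, together with $g\xi=\rho$ and $\omega_s-\bar\omega_s=-ga_s/a_{k_0}$ for a spacer $s$. Combining this identity with \eqref{eq:flat} gives
\[
F_p=g\,(C-\Lambda_i+\pi_pn_p)=g\,(C-L_p).
\]
Each $L_p$ is a convex combination of the lines $\ell_r$, so $F_p\le0$. The stated zeros follow from the description of $C$. Since $0<\nu_i<1$, the function $F_{k_i+1}$ can vanish only where $\ell_{r_i}=\ell_{r_i+1}$, that is, at $\tau_{r_i+1}$.
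\end{proof}

Fix such a $\rho$, and mark the objects of Lemma~\ref{lem:dual} with their itinerary. Using the weights and levels that Lemma~\ref{lem:primal} gives for $\rr$, define
\begin{align*}
A_\rr(\theta)&=\theta x_1+\sum_{\text{leaves }p}P_p\Big(\theta\sum_{2\le k\le p}a_kz^p_k(\hat\tau_p)-f_p(1-\hat\tau_p)\Big),\\
B_\rr&=\theta^\rr x_1+\sum_{k\text{ spine or leaf}}(\theta^\rr a_k-\omega^\rr_k)\,x_k .
\end{align*}
The segments for $\rr$ exhaust $x_k$ at every spine or leaf rank other than $k_0$ and the spacers. At those exceptional ranks, $\theta^{\rr'}a_k=\omega^{\rr'}_k$ for every itinerary $\rr'$. Hence
\[
A_\rr(\theta^{\rr'})=B_{\rr'}+\sum_{\text{leaves }p}P_pF^{\rr'}_p(\hat\tau_p).
\]
If $\rr'=\rr$, every term of the sum is zero. If $r'_i\ne r_i$, the term for $p=k_i+1$ is negative, and no term is positive. Therefore
\begin{equation}\label{eq:sep}
A_\rr(\theta^\rr)=B_\rr,\qquad A_\rr(\theta^{\rr'})<B_{\rr'}\quad\text{for }\rr'\ne\rr .
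\end{equation}

\paragraph{Step 4: Perturbing the leaves.} For small $\varepsilon>0$, give each leaf $\eta_p=\varepsilon pf_p$, and leave the other ranks unchanged. Denote the resulting values by $a_k^\varepsilon$. They are still strictly decreasing, and they tend to $a_k$ as $\varepsilon\to0$. Let $\cS'_\varepsilon$ be the polygon \eqref{eq:Sprime} for these values and the aggregated market $x$. Define
\[
H_\varepsilon(\theta)=\max_{(U_c,U_p)\in\cS'_\varepsilon}\Big\{\theta\,(U_c+U_p)-\frac{U_p-x_1}{\varepsilon}\Big\},
\]
where $U_c$ and $U_p$ are the consumer and producer utilities.

\begin{lemma}\label{lem:limit}
For every itinerary $\rr$, $H_\varepsilon(\theta^\rr)\to B_\rr$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
Write $\theta=\theta^\rr$ and $\omega=\omega^\rr$. If $a^\varepsilon_p$ is optimal for a segment $u$, its revenue $a^\varepsilon_pD_p$ satisfies
\begin{equation}\label{eq:rev}
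a_p^\varepsilon D_p-D_1=\big(P(u)-D_1-\mu\gamma\big)+\mu\gamma\,\eta_pa_p^\varepsilon .
\end{equation}
Both terms on the right are nonnegative, and the first is zero exactly when $a_1=1$ is also optimal. Summing \eqref{eq:rev} over all segments gives $U_p-x_1$. For a leaf, $\eta_pa_p^\varepsilon/\varepsilon\to f_p$.

\emph{Lower bound.} Take the segments $P_p\big(z^p(\hat\tau_p)+\eta_p(e_p-e_K)\big)$, with weights and levels from Lemma~\ref{lem:primal}. Scale them by a common factor $1-O(\varepsilon)$ so that their sum is at most $x$. By Lemma~\ref{lem:std}, the segment for $p$ can be priced at $a_p^\varepsilon$, and the first term of \eqref{eq:rev} is zero for it.

Put all the remaining consumers in one segment. By the choice of $x_1$, at least half of them have rank $1$. Thus $D_k\le kD_1$ for all $k$ in this segment, so the price $a_1$ is optimal for it. By \eqref{eq:rev}, the objective of this segmentation tends to $A_\rr(\theta)=B_\rr$.

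\emph{Upper bound.} Take a sequence $\varepsilon\to0$ that attains $\limsup H_\varepsilon(\theta)$, with maximizing segments $u^1,\dots,u^K$ as in \eqref{eq:Sprime}. Passing to a subsequence, we may assume that these segments converge. Total surplus is bounded, and $H_\varepsilon(\theta)$ is bounded below by the first part. Hence $U_p-x_1=O(\varepsilon)$.

By \eqref{eq:rev}, $a_1$ is optimal for every limit segment. Moreover, the limit of $u^p$ is zero unless $p=1$ or $p$ is a leaf, since every other rank has a fixed $\eta_p>0$. From now on $u^p$ denotes the limit segment and $\gamma^p$ its mass. Then
\begin{equation}\label{eq:limsup}
\limsup_{\varepsilon\to0}H_\varepsilon(\theta)\le\theta x_1+\sum_{\text{leaves }p}\Big(\theta\sum_{2\le k\le p}a_ku^p_k-f_p\,\mu\gamma^p\Big).
\end{equation}
Among the ranks $2,\dots,p$, only spine ranks and leaves have positive mass in $x$. We restrict the sums over $k$ below to those ranks. We claim that
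\begin{equation}\label{eq:weak}
\sum_{2\le k\le p}\omega_ku^p_k\le f_p\,\mu\gamma^p\quad\text{for every leaf }p .
\end{equation}
This is clear if $u^p=0$. Otherwise, rescale so that $P(u^p)=1$, and write $\mu\gamma^p=1-\tau$. Both $a_1$ and $a_p$ are optimal, so \eqref{eq:caps} gives $D_1=\tau$ and $D_p=p\tau$. It also gives $D_s\le c_s(\tau)$ for every spine rank $s$. For $s=2$, this follows from $D_2\le D_{k_0-r}\le\ell_r(\tau)$ for all $r$.

Let $k_i$ be the parent of $p$. By Lemma~\ref{lem:dual}(a), every relevant rank in $(s^-,s]$ has $\omega_k\le\omega_s$, and every rank in $(k_i,p]$ has $\omega_k\le\omega_p$. Hence
\[
\sum_{2\le k\le p}\omega_ku^p_k\le\sum_{\text{spine }s\le k_i}\omega_s(D_s-D_{s^-})+\omega_p(D_p-D_{k_i}).
\]
Again by (a), the right side is nondecreasing in each $D_s$ with $s$ on the spine. Replacing $D_s$ by $c_s(\tau)$ bounds it by $F_p(\tau)+f_p(1-\tau)$. This is at most $f_p(1-\tau)$ by (c), which proves \eqref{eq:weak}.

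Substituting \eqref{eq:weak} into \eqref{eq:limsup} gives the upper bound
\[
\theta x_1+\sum_{\text{leaves }p}\ \sum_{2\le k\le p}(\theta a_k-\omega_k)u^p_k .
\]
By Lemma~\ref{lem:dual}(b) and $\sum_pu^p=x$, this is at most $B_\rr$.
\end{proof}

\paragraph{Step 5: Counting vertices.} The numbers $\theta^\rr$ are distinct. Indeed, $\theta^\rr=\theta^{\rr'}$ implies $B_\rr=B_{\rr'}$ by Lemma~\ref{lem:limit}, which contradicts \eqref{eq:sep} unless $\rr=\rr'$. Order them as $\theta^{(1)}<\dots<\theta^{(N)}$, and index $A$ and $B$ accordingly.

For $1<j<N$, write $\theta^{(j)}=\lambda\theta^{(j-1)}+(1-\lambda)\theta^{(j+1)}$ with $\lambda\in(0,1)$. Since $A_{(j)}$ is affine, \eqref{eq:sep} gives
\[
B_{(j)}=\lambda A_{(j)}(\theta^{(j-1)})+(1-\lambda)A_{(j)}(\theta^{(j+1)})<\lambda B_{(j-1)}+(1-\lambda)B_{(j+1)} .
\]
By Lemma~\ref{lem:limit}, for one sufficiently small $\varepsilon<1$, all these strict inequalities hold with $H_\varepsilon(\theta^{(j)})$ in place of $B_{(j)}$. The value of a linear program is continuous in its right-hand side on the set where it is finite. So the inequalities persist when we add a small mass to every rank, which gives $x$ full support.

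The convex function $H_\varepsilon$ thus has a kink in each interval $(\theta^{(j-1)},\theta^{(j+1)})$. Taking $j$ even gives $\lfloor(N-1)/2\rfloor$ disjoint intervals, so $H_\varepsilon$ has at least $N/2$ affine pieces on $(0,1)$. Distinct pieces come from distinct vertices of $\cS'_\varepsilon$. These vertices lie on the lower boundary, because the weight $\theta-1/\varepsilon$ on producer utility is negative. Normalizing $x$ to a probability vector completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:main} and~\ref{cor:xc}}
The upper bound in \eqref{eq:main} is Theorem~\ref{thm:upper}. For the lower bound, let $K$ be large and apply Theorem~\ref{thm:lower} with
\[
m=\lceil K/\ln K\rceil,\qquad M=\lceil\ln K\rceil,\qquad J=\Big\lfloor\frac{K-m-5}{3M+1}\Big\rfloor .
\]
Then $J(M-1)=K/3-O(K/\ln K)$, and
\[
\ln\binom{m-1}{M-1}\ge(M-1)\ln\frac{m-1}{M-1}=(M-1)\big(\ln K-O(\ln\ln K)\big).
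\]
Multiplying by $J$ proves Corollary~\ref{cor:main}.

If $\cS$ is an affine image of a polytope with $F$ facets, the preimages of its vertices are distinct faces of that polytope. There are at most $2^F$ faces. So $F$ is at least the base-two logarithm of the number of vertices, and Corollary~\ref{cor:xc} follows. \qed

\end{document}
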